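\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\Mod}{\operatorname{mod}}

\begin{document}
\title[Thurston Obstructions for Tunings]
{Thurston Obstructions for Tunings of Sierpi\'nski Carpet Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A critically finite polynomial can be tuned into every critically finite
hyperbolic rational map with Sierpi\'nski carpet Julia set if and only if
its core entropy is zero.
\end{abstract}

\maketitle

\section{Introduction}

Homeomorphisms and branched coverings of the sphere $\CC$ are assumed to
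preserve orientation. For a branched covering $F$ of degree at least two, let
$P_F$ be the closure of the union of the forward orbits of its critical values.
The map is \emph{critically finite} if $P_F$ is finite.

\begin{definition}
Let $Q\supset P_F$ be a closed set with $F(Q)\subset Q$. The map $F$ is
\emph{equivalent rel $Q$} to a map $R$ if $\phi\circ F=R\circ\psi$ for two
homeomorphisms $\phi,\psi$ that are isotopic rel $Q$. When $Q=P_F$ we omit
``rel $Q$''.
\end{definition}

Every multi-curve $\Gamma$ has an eigenvalue $\lambda(\Gamma)$, defined in
\S2. We call $\Gamma$ a \emph{Thurston obstruction} if $\lambda(\Gamma)\ge1$.

\begin{known}[Thurston; {\cite{DH3}, \cite[Appendix B]{Mc1}}]\label{thurston}
A critically finite branched covering with hyperbolic orbifold is equivalent to
a rational map exactly when $\lambda(\Gamma)<1$ for all multi-curves $\Gamma$.
\end{known}

The orbifold is hyperbolic whenever $\#P_F\ge4$ and $F$ has a periodic critical
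point. No other case will be needed.

Tuning replaces the dynamics on a Fatou component by that of a polynomial.
Identify $\mathbb C$ with the unit disk $\D$ by $z\mapsto z/(1+|z|)$. A monic
polynomial $p$ of degree $k$ then becomes a self-map of $\cD$ that equals $z^k$
on $\partial\D$. Polynomials will always be viewed in this way.

\begin{definition}
Let $f$ be a critically finite hyperbolic rational map. A \emph{marking of
degree $k\geq 2$} consists of
\begin{enumerate}
\item a critical point $a$ of local degree $k$ and period $r$, whose cycle meets
the orbit of no other critical point;
\item a B\"ottcher homeomorphism $\beta:\overline U\to\cD$, where $U$ is the
Fatou component of $a$, so that $\beta\circ f^r=\beta^k$.
\end{enumerate}
For a monic polynomial $p$ of degree $k$, the \emph{tuning} $f\star p$ is the
branched covering equal to $f$ outside $U$ and to
$(f^{r-1}|_{f(U)})^{-1}\circ\beta^{-1}\circ p\circ\beta$ on $U$.
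\end{definition}

If $f$ is a polynomial, disjointness of Fatou components is enough for all
tunings to exist. This is due to Douady and Hubbard in degree two. The following
is a special case of the results of Inou--Kiwi and Shen--Wang.

\begin{known}[\cite{DH2,IK,SW}]\label{poly}
Let $f$ be a critically finite hyperbolic polynomial, marked at a finite point,
whose bounded Fatou components have pairwise disjoint closures. Then $f\star p$
is equivalent to a polynomial for every critically finite $p$.
\end{known}

For rational maps the corresponding hypothesis is that the Fatou components be
Jordan domains with pairwise disjoint closures, that is, that the Julia set be a
Sierpi\'nski carpet. A critically finite hyperbolic rational map of this kind
will be called a \emph{carpet map}. In Sullivan's dictionary, as developed by
McMullen \cite{Mc2} and Pilgrim \cite{Pi1}, carpet maps correspond to
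acylindrical $3$-manifolds and tuning corresponds to gluing along the boundary.
Gluing an acylindrical manifold creates no essential torus. So both the
dictionary and Theorem~\ref{poly} suggest that tunings of carpet maps should be
unobstructed.

The known evidence comes from polynomials close to $z^k$. Pilgrim \cite{Pi1}
studied tunings by star-like polynomials, and Luo \cite{Lu} proved that quasi
post-critically finite degenerations of carpet maps are bounded. Dudko and Luo
obtained the whole closed main cardioid.

\begin{known}[\cite{DL}]
Let $f$ be a carpet map of degree $d$ with $2d-2$ attracting cycles. The closure
of its marked hyperbolic component is compact, and straightening maps it
homeomorphically onto the product of $2d-2$ copies of the closed main hyperbolic
component of the Mandelbrot set.
\end{known}

There is also a warning at the opposite end of the Mandelbrot set. Devaney
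\cite{De} observed that in the symmetric family $z^2+\lambda/z^2$ the tip of the
principal Mandelbrot copy, which should correspond to $z^2-2$, sits at the
degenerate parameter $\lambda=0$. To our knowledge the following problem has
remained open, even for hyperbolic quadratic polynomials.

\medskip
\textbf{Question:} Which critically finite polynomials can be tuned into every
carpet map?
\medskip

We answer it in all degrees. Let $h(p)$ be the \emph{core entropy} of $p$, that
is, the topological entropy of $p$ on its Hubbard tree.

\begin{theorem}[Main Theorem]\label{main}
Let $p$ be a monic critically finite polynomial of degree $k\ge2$.
\begin{itemize}
\item[(a)] If $h(p)=0$, then $f\star p$ is equivalent to a rational map for every
carpet map $f$ with a marking of degree $k$.
\item[(b)] If $h(p)>0$, then there is a carpet map $f$, with a marking of degree
$k$ at a fixed point, such that $f\star p$ has a Thurston obstruction and is not
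equivalent to a rational map.
\end{itemize}
\end{theorem}

Thus the analogue of Theorem~\ref{poly} for carpet maps fails for every
polynomial of positive core entropy. The map $f$ in (b) has to become more
complicated as $h(p)\to0$, and we determine the rate up to a constant factor.

\begin{theorem}\label{rate}
Let $f$ be a carpet map marked at a point of period $r$, let $n=\#P_f$, and let
$p$ be critically finite. If
$$
h(p)<\frac{r\log2}{3n-6},
$$
then $f\star p$ is equivalent to a rational map. On the other hand, for
infinitely many $n$ there is an obstructed tuning with $r=1$, with $p$ quadratic
and hyperbolic, and with $h(p)=\frac{9}{n-1}\log\frac{1+\sqrt5}{2}$.
\end{theorem}

The obstruction survives when $p$ is replaced by a polynomial with more ray
identifications, whatever the post-critical set of that polynomial may be.

\begin{theorem}\label{persist}
In Theorem~\ref{main}(b) the map $f$ can be chosen with the following property.
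Let $\tilde p$ be any monic polynomial of degree $k$ with connected filled Julia
set $K$, such that rational rays that land together for $p$ also land together
for $\tilde p$. Then $f\star\tilde p$ is not equivalent to a rational map rel
$\beta^{-1}(K)\cup(P_f\setminus\{a\})$.
\end{theorem}

For example, one carpet map admits no tuning by any point of the Mandelbrot set
in the wake of the airplane. We do not prove an analogue of
Theorem~\ref{main}(a) for polynomials that are not critically finite.

The proof of Theorem~\ref{persist} draws on the work of Pilgrim \cite{Pi2} and of Chen and Jiang
\cite{CJ} on canonical obstructions. There a multi-curve is split into
irreducible blocks, and Gr\"otzsch's inequality shows that a block with
eigenvalue at least one keeps its moduli under pull-back. Chen and Jiang make
this work for an infinite post-critical set by enclosing that set in invariant
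disks, which the isotopies leave fixed. Here, to build
obstructions, we also insert invariant disks, inside which the map can be changed
without disturbing a chosen block, and Theorem~\ref{persist} is their
Gr\"otzsch argument carried out relative to a filled Julia set.

Several other ingredients are borrowed. Blowing up arcs, and counting the
intersections of an obstruction with invariant arcs, are due to Pilgrim and Tan
\cite{PT}; see also \cite{BHI}. Park \cite{Pa} extended the counting to invariant
graphs of entropy zero, which is the closest earlier result to
Theorem~\ref{main}(a). Lemma~\ref{marker} is a variant of Krieger's marker lemma
\cite{Kr}. The $2\times2$ matrix in \S8 already occurs in the obstructed cubic
mating of Shishikura and Tan \cite{ST}.

Here is the plan. In \S2 we fix notation for curves and recall a combinatorial
test for carpets. In \S3 we prove two facts about non-negative matrices. The
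upper bound for the eigenvalues of a tuning is in \S4. The carpet maps of
Theorem~\ref{main}(b) are constructed in \S5 and \S6, and the lower bound for
their tunings is in \S7. The three theorems are deduced in \S8.

\section{Thurston obstructions and periodic arcs}

Let $Q\supset P_F$ be a finite set with $F(Q)\subset Q$. Its points are called
\emph{marked}. A \emph{curve} is a simple closed curve in $\CC\setminus Q$. It is
\emph{non-peripheral} if there are at least two marked points on each side.
A \emph{multi-curve} $\Gamma$ is a non-empty family of disjoint, pairwise
non-homotopic, non-peripheral curves. We do not require it to be stable. For
$\gamma,\delta\in\Gamma$ put
$$
A_\Gamma(\gamma,\delta)=\sum_{\gamma'}\frac1{\deg(F:\gamma'\to\delta)},
\qquad C_\Gamma(\gamma,\delta)=\sum_{\gamma'}1,
$$
where $\gamma'$ runs over the components of $F^{-1}(\delta)$ homotopic to
$\gamma$. We write $\lambda(\cdot)$ for the spectral radius and set
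$\lambda(\Gamma)=\lambda(A_\Gamma)$. By homotopy lifting,
$C_\Gamma^m(\gamma,\delta)$ is at most the number of components of
$F^{-m}(\delta)$ homotopic to $\gamma$.

An \emph{arc} is a path with marked endpoints whose interior is embedded in
$\CC\setminus Q$. Homotopies of arcs keep the interior in $\CC\setminus Q$. An arc
is \emph{inessential} if it is a loop bounding an open disk with no marked point.
It is \emph{periodic} if it is essential and is homotopic to one of its lifts
under some $F^j$, $j\ge1$. We write $i(\cdot,\cdot)$ for the least number of
intersections in $\CC\setminus Q$ within the homotopy classes. Standard facts
about minimal position and isotopy are used freely; see \cite{FM}.

The next lemma is known; see \cite{Pi1} and \cite[\S4]{DL}. We include a proof.

\begin{lemma}\label{carpet}
A critically finite hyperbolic rational map $f$ with $\#P_f\ge3$ is a carpet map
if and only if it has no periodic arc.
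\end{lemma}

\begin{proof}
Each Fatou component has a center, which is its only possible post-critical
point. The Julia set is connected and locally connected, so the internal rays
land and depend continuously on their angles. Thus $f$ is a carpet map exactly
when no two internal rays land at the same point.

Let $f$ be a carpet map and suppose $\alpha$ is periodic. We may assume that
$\alpha$ begins and ends with segments of internal rays. It is homotopic to lifts
of itself under arbitrarily high iterates. The middle part of $\alpha$ is compact
and misses $P_f$, so by hyperbolicity the diameters of its lifts tend to zero.
Hence the Fatou components at the two ends of $\alpha$ have intersecting
closures, and so they are the same component $U$. Moreover $\alpha$ is homotopic
into a Jordan neighborhood of $\overline U$ containing just one marked point.
So $\alpha$ is inessential, a contradiction.

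Conversely, let $\alpha$ be the union of two distinct internal rays and their
common landing point. There is no critical point in the Julia set, so each
$\alpha_m=f^m(\alpha)$ is of the same form. After replacing $\alpha$ by an image,
all the $\alpha_m$ have marked endpoints. If $\alpha_{m+1}$ bounds a disk with no
marked point, then so does $\alpha_m$, and $f$ maps the second disk onto the
first. So if infinitely many $\alpha_m$ were inessential, all would be, and the
iterates of $f$ would omit $P_f$ on a disk bounded by $\alpha$. This contradicts
Montel's theorem, because two distinct rays of one component that land together
have Julia points on both sides. Therefore $\alpha_m$ is essential for large $m$.
By compactness, two of these arcs lie in the same components and have angles so
close that they are homotopic. This gives a periodic arc.
\end{proof}

A carpet map always has $\#P_f\ge3$, since it is not conjugate to $z^{\pm d}$.

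\section{Non-negative matrices}

Call $\Gamma$ \emph{irreducible} if $A_\Gamma$ is a non-zero irreducible matrix.
By the block triangular form of $A_\Gamma$, every Thurston obstruction contains
an irreducible one. If a property of homotopy classes passes from a curve to its
non-peripheral preimages, then it holds for all curves of an irreducible
multi-curve or for none.

\begin{lemma}\label{weights}
Let $w:\Gamma\to(0,\infty)$ and $\theta>0$. Suppose that
$$
\theta\,w(\gamma)\le\deg(F:\gamma'\to\delta)\,w(\delta)
$$
whenever $\gamma,\delta\in\Gamma$ and $\gamma'$ is a component of
$F^{-1}(\delta)$ homotopic to $\gamma$. Then
$\lambda(\Gamma)\le\lambda(C_\Gamma)/\theta$.
\end{lemma}

\begin{proof}
If $W$ is the diagonal matrix of $w$, then
$A_\Gamma\le\theta^{-1}W^{-1}C_\Gamma W$ entrywise.
\end{proof}

Let $p$ be a monic critically finite polynomial of degree $k$, not conjugate to
$z^k$. Its Hubbard tree $H\subset\D$ is a finite tree with $p(H)\subset H$
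\cite{DH1}. A \emph{vertex set} is a finite forward invariant set $V\subset H$
containing the critical points, the branch points and the endpoints. Such sets
exist, and $p$ maps each edge homeomorphically onto a union of edges. Write
$e\to e'$ if $p(e)\supset e'$. This defines the \emph{transition graph}, and the
shift on its infinite paths has entropy $h(p)$.

\begin{definition}
A \emph{marker} for $p$ is a vertex set $V$ together with a set $E$ of edges that
meets every cycle of the transition graph. Put $d(e)=2$ for $e\in E$ and $d(e)=1$
otherwise. Let $M_E(e,e')=1/d(e)$ if $e\to e'$, and $M_E(e,e')=0$ otherwise.
\end{definition}

Note that every infinite path in the transition graph meets $E$.

\begin{lemma}\label{marker}
If $h(p)>0$, then $p$ has a marker with $\lambda(M_E)>1$.
\end{lemma}

\begin{proof}
Start with any vertex set $V_0$. Let $\mu$ be an ergodic measure of maximal
entropy for its shift. Since $h(p)>0$, the measure $\mu$ has no atoms. Choose $L$
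with $2\log2/(L+1)<h(p)$.

For $l\ge1$, the set $V=H\cap p^{-(2L+l-1)}(V_0)$ is a vertex set. Its edges
correspond to the admissible words of length $2L+l$, and its shift is a higher
block presentation of the original one. Such a word has $2L+1$ subwords of length
$l$. Fix a total order on words of length $l$. Let $E$ be the set of words whose
middle subword is less than or equal to each of the other $2L$. Every cycle meets
$E$, namely at a place where the smallest word of length $l$ on the cycle is in
the middle.

Regard $E$ as a union of cylinders. Let $E'\subset E$ be the part where the middle
subword is strictly smaller than the others. Two visits of an orbit to $E'$ are
more than $L$ steps apart, so $\mu(E')\le1/(L+1)$. On $E\setminus E'$ two of the
$2L+1$ subwords coincide. As $l\to\infty$, the sets on which such a coincidence
occurs decrease to a countable set of preperiodic sequences. So
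$\mu(E)\le2/(L+1)$ for large $l$. Finally $\log\lambda(M_E)$ is the pressure of
the function $-\log d$, and the variational principle \cite{Wa} gives
\[
\log\lambda(M_E)\ge h(p)-\mu(E)\log2>0.\qedhere
\]
\end{proof}

\section{Upper bound for the eigenvalues of a tuning}

\begin{proposition}\label{upper}
Let $f$ be a carpet map marked at a point of period $r$, and let $n=\#P_f$. If $p$
is critically finite and $h(p)<r\log2/(3n-6)$, then $F=f\star p$ is equivalent to
a rational map.
\end{proposition}

\begin{proof}
If $p$ is conjugate to $z^k$, then $F$ is equivalent to $f$. So assume it is not.
Let $U_0,\dots,U_{r-1}$ be the Fatou components of the marked cycle, and put
$$
X=\CC\setminus(U_0\cup\dots\cup U_{r-1}\cup P_f),\qquad
\partial X=\partial U_0\cup\dots\cup\partial U_{r-1}.
$$
Then $F^{-1}(X)=f^{-1}(X)\subset X$. Each $U_j$ contains a copy of $H$. The union
$\mathcal H$ of these copies is invariant under $F$ and contains
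$P_F\setminus X$. Each $U_j$ contains at least two points of $P_F$, so
$\#P_F\ge4$. The critical points of $f$ other than $a$ fall into other critical
cycles, which are also critical cycles of $F$. So Theorem~\ref{thurston} applies
to $F$. Let $\Gamma$ be an irreducible multi-curve, in minimal position with
$\partial X$. We show that $\lambda(\Gamma)<1$.

\smallskip
\emph{Curves that miss $\partial X$.} Since $F(\partial X)=\partial X$, if one
curve of $\Gamma$ misses $\partial X$, then all do. The non-peripheral preimages
of a curve in $U_{j+1}$ lie in $U_j$, and the only non-peripheral preimage of
$\partial U_{j+1}$ is $\partial U_j$. By irreducibility there are three cases.
If $\Gamma$ consists of the curves $\partial U_j$ up to homotopy, then
$\lambda(\Gamma)=k^{-1/r}$. If $\Gamma$ consists of other curves in the disks
$U_j$, then $\lambda(\Gamma)^r$ is at most the eigenvalue of a multi-curve of $p$.
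Otherwise $\Gamma$ is a multi-curve of $f$ with the same matrix. In each case
$\lambda(\Gamma)<1$, by Theorem~\ref{thurston} applied to $p$ and to $f$.

From now on every curve of $\Gamma$ crosses $\partial X$.

\smallskip
\emph{The number of preimages.} A curve that misses $\mathcal H$ can be pushed
into $X$. So every curve homotopic to a member of $\Gamma$ meets $\mathcal H$.
Represent $\delta\in\Gamma$ by a curve that meets $\mathcal H$ in a finite set
containing no vertex. Then $\#(F^{-m}(\delta)\cap\mathcal H)$ has exponential
growth rate at most $h(p)/r$. Therefore
\begin{equation}\label{count}
\lambda(C_\Gamma)\le e^{h(p)/r}.
\end{equation}

\smallskip
\emph{The degrees of preimages.} Extend the components of $\Gamma\cap X$ by
internal rays. This gives essential arcs for $(f,P_f)$ with disjoint interiors,
so they fall into at most $\nu=3n-6$ homotopy classes. Draw an arrow from a class
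$\alpha$ to a class $\eta$ if $\alpha$ is homotopic to a lift of $\eta$ under $f$.
By Lemma~\ref{carpet} there is no directed cycle. Let $t(\alpha)\le\nu-1$ be the
length of the longest directed path starting at $\alpha$, and put
$$
\theta=2^{1/\nu},\qquad w(\alpha)=\theta^{-t(\alpha)}.
$$
Then $\theta/2\le w\le1$, and $w(\eta)\ge\theta w(\alpha)$ if there is an arrow
from $\alpha$ to $\eta$. For $\gamma\in\Gamma$, let $w(\gamma)$ be the sum of $w$
over the components of $\gamma\cap X$.

Let $\gamma'$ be a component of $F^{-1}(\delta)$ that is homotopic to $\gamma$ and
maps with degree $D$. It contains $D$ lifts of each component of $\delta\cap X$.
Call these lifts \emph{pieces}, and give each piece the weight of its image. The
total weight of the pieces is $D\,w(\delta)$.

Lift $\gamma$ and $\gamma'$ to lines in the universal cover of $\CC\setminus P_F$
that are invariant under the same deck transformation. By minimal position, the
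lift of $\gamma$ passes through a sequence of distinct lifts of $X$. In one
period there is one such lift $X_\alpha$ for each component $\alpha$ of
$\gamma\cap X$. The lifts of $\partial X$ separate the cover. So the lift of
$\gamma'$ also passes through $X_\alpha$, and it crosses the same two boundary
lines. Each component of its intersection with $X_\alpha$ begins and ends with a
piece.

If $X_\alpha$ contains at least two pieces, their total weight is at least
$\theta\ge\theta w(\alpha)$. If it contains just one, that piece joins the two
boundary lines and so is homotopic to $\alpha$. Its weight is then again at least
$\theta w(\alpha)$. Different components $\alpha$ use different pieces of
$\gamma'$. Summing over $\alpha$ gives $\theta w(\gamma)\le D\,w(\delta)$.
By Lemma~\ref{weights} and \eqref{count},
\[
\lambda(\Gamma)\le e^{h(p)/r}\,2^{-1/(3n-6)}<1.\qedhere
\]
\end{proof}

\section{Blowing up the mirror Hubbard tree}

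In \S5--\S7 we fix a polynomial $p$ as in \S3 and a marker $(V,E)$. The mating of
$p$ with its mirror image has an obstruction with eigenvalue $e^{h(p)}$. Our aim
is to turn the mirror image into a carpet map, while lowering this eigenvalue
only to $\lambda(M_E)$.

Let $\iota(z)=1/\bar z$. Define $q(z)=z^k$ on $\cD$ and
$q=\iota\circ p\circ\iota$ outside $\D$. Put $T=\iota(H)$ and $Z=\iota(V)$. An edge
of $H$ and its mirror image in $T$ are denoted by the same letter. Note that
$q^{-1}(0)=\{0\}$.

We blow up the edges of $T$ that belong to $E$, as in \cite{PT}. For $e\in E$
choose a thin closed Jordan disk $L_e$, called a \emph{lens}, that has $e$ as a
crosscut and meets $T$ only in $e$. The lenses miss $\cD$ and meet each other only
at vertices. Let $\kappa:\CC\to\CC$ collapse each $L_e$ onto $e$. We take $\kappa$
to be injective off the lenses and on each of the two sides of a lens, and to be
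the identity on $T$ and outside small neighborhoods of the lenses. Define
$G=q\circ\kappa$ off the interiors of the lenses. Extend $G$ so that it maps the
interior of $L_e$ homeomorphically onto $\CC\setminus q(e)$.

Then $G$ is a branched covering that agrees with $q$ on $Z\cup\cD$. Each lens
raises the local degree at its two tips by one. We use the marked set
$Z\cup\{0\}$.

\begin{lemma}\label{blow}
The map $G$ has the following properties.
\begin{enumerate}
\item Every periodic cycle in $Z$ contains a critical point.
\item There is no periodic arc with both ends at $0$. No non-peripheral curve is
homotopic to a degree one preimage of itself under an iterate.
\item Every multi-curve $\Gamma$ has $\lambda(\Gamma)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e_0$ be an edge at a periodic point $z$, and let $e_{j+1}$ be the edge of
$q(e_j)$ at $q^{j+1}(z)$. This is an infinite path in the transition graph, so some
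$e_j$ lies in $E$. Then $q^j(z)$ is a critical point of $G$.

(2) Suppose otherwise. Then there is a periodic sequence $\delta_0,\delta_1,\dots$
of curves, or of loops at $0$, in which $\delta_j$ is homotopic to a degree one
lift $\delta_j'$ of $\delta_{j+1}$, and $\delta_0$ is non-peripheral or essential.
Put each $\delta_j$ in minimal position with the edges of $T$, and let
$\ell(\delta)=\sum_e i(\delta,e)$. The complement of $T$ is a disk with one marked
point, so $\ell(\delta_0)>0$.

The graph $G^{-1}(T)$ contains each edge $e\notin E$. For $e\in E$ it contains
the two sides of $L_e$, both homotopic to $e$. Hence
$$
\ell(\delta_{j+1})=\#\big(\delta_j'\cap G^{-1}(T)\big)
\ge\ell(\delta_j)+\sum_{e\in E}i(\delta_j,e).
$$
By periodicity, $i(\delta_j,e)=0$ for all $j$ and all $e\in E$. Now suppose
$i(\delta_j,e)>0$. Then $e\notin E$ and $\delta_j'$ meets $e$, so $\delta_{j+1}$
meets an edge $e'$ with $e\to e'$. By minimal position $i(\delta_{j+1},e')>0$.
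Starting from $\delta_0$, we obtain an infinite path that avoids $E$. This is
impossible.

(3) A \emph{leg} is an arc from $0$ to a point $z\in Z$ that meets $T$ only at $z$.
Its homotopy class is determined by the corner of $T$ at which it arrives, so
there are finitely many classes. Every leg is homotopic to a lift of a leg. To see
this, take a short segment in the given corner that meets $q^{-1}(T)$ only at $z$,
and extend its image under $q$ to a leg. The lift under $q$ that contains the
segment is a leg in the given corner. Its preimage under $\kappa$ is a homotopic
lift under $G$.

Fix a curve $\delta$, and let $b$ be the largest intersection number of $\delta$
with a leg. By induction, for every $m$ and every $z\in Z$ there is an arc from $0$
to $z$ that meets $G^{-m}(\delta)$ at most $b$ times. A non-peripheral curve
separates $0$ from some point of $Z$. So $G^{-m}(\delta)$ has at most $b\,\#Z$
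non-peripheral components, and $\lambda(C_\Gamma)\le1$ for every $\Gamma$.

Suppose $\Gamma$ is an irreducible obstruction. An irreducible non-negative
integer matrix with spectral radius one is a cyclic permutation matrix. So
$C_\Gamma$ is such a matrix, and $\lambda(\Gamma)\ge1$ forces all the degrees
along the cycle to be one. This contradicts (2).
\end{proof}

\section{Shielding disks and the carpet map}

The map $G$ still has periodic arcs that end in $Z$, for instance legs. To remove
them we shield each point of $Z$ by a disk containing three marked points.

Choose small disjoint closed disks $\Delta_z$ around the points $z\in Z$, each the
closed unit disk of a local coordinate $u$. Precompose $G$ with a homeomorphism
that fixes $Z$ and is supported in small disks around its points, so that near
$\Delta_z$
$$
G(u)=u^{D}/|u|^{D-1},\qquad D=\deg_zG.
$$
This does not affect Lemma~\ref{blow}. Let $I_z=[0,\frac12]\subset\Delta_z$,
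regarded as a tree with two edges and with vertex set
$B_z=\{0,\frac14,\frac12\}$. Then $G$ maps $\Delta_z$ onto $\Delta_{q(z)}$, and it
maps $(I_z,B_z)$ homeomorphically onto $(I_{q(z)},B_{q(z)})$. Write $\Delta$, $I$
and $B$ for the unions over $z\in Z$. Fix an integer $N>\deg G$.

\begin{lemma}\label{shield}
For each $z\in Z$ there is a branched covering $g_z$ of $\CC$, equal to the
identity outside the interior of $\Delta_z$, such that:
\begin{enumerate}
\item its set of critical values is $B_z$, and each point of $B_z$ is a fixed
critical point;
\item $g_z^{-1}(I_z)$ contains $N$ arcs homotopic to each of the two edges of
$I_z$, and these $2N$ arcs have disjoint interiors;
\item each point of $B_z$ lies in a Jordan domain in $\Delta_z$ whose boundary is
in $g_z^{-1}(I_z)$ and whose closure contains no other point of $B_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The double of the triangle $\{0\le y\le x\le1\}$ is the quotient of $\mathbb R^2$
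by the group generated by $2\mathbb Z^2$ and the rotation by $\pi/2$.
Multiplication by $7$ induces a Latt\`es map $\Lambda$ on this sphere. The three
corners are fixed and are its critical values. Let $J$ be the union of the two
short sides. Then $\Lambda^{-1}(J)$ is the image of the square grid of mesh $1/7$.
It contains $J$, and it contains the boundaries of the doubles of
$$
\{x<1/7\},\qquad \{x>6/7,\ y<1/7\},\qquad \{y>6/7\}.
$$
The point $(2/3,1/3)$ is a non-critical fixed point, off the grid and outside
these three domains. Modify $\Lambda$ near this point so that it is the identity
on a small disk. Identify the complement of the small disk with $\Delta_z$, in
such a way that $J$ becomes $I_z$ and the corners become $B_z$. Now $\Lambda$
satisfies (3).

Let $\Lambda'$ be obtained from the identity by inserting $N$ adjacent lenses
along each edge of $I_z$, each mapped onto the complement of that edge. Then
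$\Lambda'$ satisfies (1) and (2). Put $g_z=\Lambda\circ\Lambda'$. Property (1) is
clear, and (2) holds because $\Lambda^{-1}(I_z)\supset I_z$. For (3), pull the
three domains back by $\Lambda'$. The closure of each contains just one critical
value of $\Lambda'$, so its preimages are Jordan domains.
\end{proof}

Let $g$ be equal to $g_z$ on each $\Delta_z$ and to the identity elsewhere. Define
$$
\Phi=g\circ G.
$$
Then $P_\Phi=B\cup\{0\}$ and every point of $B$ is critical. We have
$\Phi(z)=z^k$ on $\cD$, and no other critical point has $0$ in its orbit.

For a curve or arc $\delta$, let $\ell(\delta)$ now denote the sum of its
intersection numbers with the edges of $I$. Lifting the arcs of
Lemma~\ref{shield}(2) by $G$, we find that $\Phi^{-1}(I)$ contains $N$ arcs
homotopic to each edge of $I$, all with disjoint interiors. So for every lift
$\gamma'$ of $\delta$,
\begin{equation}\label{stretch}
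N\,\ell(\gamma')\le\deg(\Phi:\gamma'\to\delta)\,\ell(\delta).
\end{equation}
We also note the following.
\begin{itemize}
\item[$(*)$] If a curve $\delta$ misses $\Delta_z$, then every component of
$g^{-1}(\delta)$ in $\Delta_z$ bounds a disk with no marked point.
\end{itemize}
Indeed, $\delta$ bounds a closed disk $W$ that misses $\Delta_z$. It contains no
critical value of $g_z$, so $g_z^{-1}(W)$ consists of $W$ and of disks in
$\Delta_z\setminus B_z$.

\begin{lemma}\label{noobs}
The map $\Phi$ has no Thurston obstruction.
\end{lemma}

\begin{proof}
Let $\Gamma$ be irreducible. By \eqref{stretch}, $\ell$ is either identically zero
or everywhere positive on $\Gamma$.

Suppose $\ell=0$ on $\Gamma$. Then $\Gamma$ can be moved off $\Delta$. By $(*)$,
the non-peripheral preimages of its curves under $\Phi$ are preimages under $G$,
with the same degrees. If one curve is homotopic to some $\partial\Delta_z$, then
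all are, and they correspond to a periodic cycle in $Z$. In that case
$\lambda(\Gamma)<1$ by Lemma~\ref{blow}(1). Otherwise $\Gamma$ is a multi-curve for
$G$ with the same matrix, and Lemma~\ref{blow}(3) applies.

Suppose $\ell>0$ on $\Gamma$. By \eqref{stretch} and Lemma~\ref{weights}, it is
enough to prove that $\lambda(C_\Gamma)\le\deg G$. Put
$s(\delta)=\sum_z i(\delta,\partial\Delta_z)$. On $\partial\Delta$ the map $\Phi$
agrees with $G$, and it sends $\partial\Delta$ into itself. Hence
$$
\sum_{\gamma\in\Gamma}s(\gamma)\,C_\Gamma(\gamma,\delta)\le(\deg G)\,s(\delta).
$$
So $s$ is everywhere positive or identically zero on $\Gamma$. In the first case
this inequality gives the required bound.

In the second case each $\delta\in\Gamma$ can be moved into some $\Delta_z$, where
it surrounds exactly two points of $B_z$. Its outer side $W$ contains just one
critical value of $g_z$. So each component of $g_z^{-1}(W)$ is a disk containing at
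most one point of $B_z$. One of these disks contains $\CC\setminus\Delta_z$. The
others lie in $\Delta_z$ and so have peripheral boundary. Together with $(*)$, this
shows that $g^{-1}(\delta)$ has at most one non-peripheral component. Preimages of
peripheral curves under $G$ are peripheral. So $\Phi^{-1}(\delta)$ has at most
$\deg G$ non-peripheral components, and again $\lambda(C_\Gamma)\le\deg G$.
\end{proof}

\begin{lemma}\label{noarc}
The map $\Phi$ has no periodic arc.
\end{lemma}

\begin{proof}
Suppose $\alpha_0,\alpha_1,\dots$ is a periodic sequence of essential arcs in which
$\alpha_j$ is homotopic to a lift $\alpha_j'$ of $\alpha_{j+1}$. By \eqref{stretch}
we have $\ell(\alpha_j)=0$ for all $j$. So we may assume that the interior of each
$\alpha_j$ misses $I$. Then the interior of $\alpha_j'$ misses $\Phi^{-1}(I)$.

Pull back the domains of Lemma~\ref{shield}(3) by $G$. We see that each $b\in B$
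lies in a Jordan domain with boundary in $\Phi^{-1}(I)$, whose closure contains no
other marked point. If $\alpha_j'$ had an end at $b$, it would stay in this closure
and would be inessential.

So all the $\alpha_j$ are loops at $0$, and they can be moved off $\Delta$. The only
lift of $\alpha_{j+1}$ under $g$ that starts at $0$ is then $\alpha_{j+1}$ itself.
Hence $\alpha_j'$ is a lift of $\alpha_{j+1}$ under $G$. This contradicts
Lemma~\ref{blow}(2).
\end{proof}

For a monic polynomial $\tilde p$ of degree $k$, let $\Phi\star\tilde p$ be the map
equal to $\tilde p$ on $\cD$ and to $\Phi$ elsewhere.

\begin{proposition}\label{realize}
There are a carpet map $f$ with $\#P_f=3\,\#V+1$, a marking $(a,\beta)$ of degree
$k$ at a fixed point, and homeomorphisms $\phi,\psi$ that equal $\beta^{-1}$ on
$\cD$ and are isotopic rel $\cD\cup B$, such that $\phi(B)=P_f\setminus\{a\}$ and
$$
\phi\circ(\Phi\star\tilde p)=(f\star\tilde p)\circ\psi
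$$
for every monic polynomial $\tilde p$ of degree $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{noobs} and Theorem~\ref{thurston}, we have
$\phi\circ\Phi=f\circ\psi$ with $f$ rational and with $\phi,\psi$ isotopic rel
$P_\Phi$. Every post-critical point of $f$ is critical, so $f$ is hyperbolic. By
Lemmas~\ref{noarc} and~\ref{carpet} it is a carpet map.

Let $\beta:\overline U\to\cD$ be a B\"ottcher map at $a=\phi(0)$. Change $\phi$ by
an isotopy rel $P_\Phi$, and $\psi$ by the lifted isotopy, so that
$\phi=\beta^{-1}$ on $\cD$. Then $\phi^{-1}\circ\psi$ acts on $\cD$ as
multiplication by a $k$-th root of unity. For $t\in\mathbb R$, let $\rho_t$ rotate
$\cD$ by the angle $2\pi t$, with the angle interpolated linearly to zero across a
thin collar. Then $\psi$ is isotopic to $\phi\circ\rho_t$ rel $\cD\cup B$ for some
$t\in\frac1k\mathbb Z$.

If we replace $\phi$ by $\phi\circ\rho_s$ and lift the isotopy, the new $\psi$ is
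isotopic rel $\cD\cup B$ to the old $\phi$ composed with $\rho_{t+s/k}$. Take
$s=kt/(k-1)$, so that $s=t+s/k$. The new maps are then isotopic rel $\cD\cup B$.
Since $(k-1)s\in\mathbb Z$, their common restriction to $\cD$ is again the inverse
of a B\"ottcher map, and we use this map as the marking. The stated identity now
holds both on $\cD$ and off it.
\end{proof}

\section{Lower bound for the eigenvalues of a tuning}

A \emph{strip over} an edge $e$ is the closed region of $\cD$ between two disjoint
crosscuts, each of which meets $H$ exactly once and crosses it at an interior point
of $e$. A strip $S$ contains no vertex, and $S\cup\iota(S)$ is an annulus.

In the local coordinates of \S6, the map $G$ commutes with radial rescalings. So
shrinking the disks $\Delta_z$ does not change $\Phi$ up to equivalence rel
$\cD\cup B$. We may therefore assume that $\Delta$ misses the mirror images of the
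finitely many strips that occur in any one argument.

\begin{lemma}\label{lift}
Let $S$ be a strip over $e$ that $p$ maps homeomorphically onto a strip $p(S)$. Let
$\tilde p$ be a monic polynomial of degree $k$. Let $\tilde S\subset\cD$ be a closed
Jordan region on which $\tilde p$ is injective, with
$\tilde S\cap\partial\D=S\cap\partial\D$. Then there is an annulus, isotopic to
$\tilde S\cup\iota(S)$ rel $\cD\cup B$, that $\Phi\star\tilde p$ maps onto
$$
Y=\tilde p(\tilde S)\cup\iota(p(S))
$$
as a covering of degree $d(e)$.
\end{lemma}

\begin{proof}
The map $g$ is the identity on $Y$, and the adjustment of $G$ in \S6 moves preimages
only by an isotopy. So it is enough to pull $Y$ back by the map equal to $\tilde p$
on $\cD$ and to the map $G$ of \S5 elsewhere.

Before the blow-up, the annulus $Y'=\tilde S\cup\iota(S)$ maps homeomorphically onto
$Y$. If $e\notin E$, then $\kappa^{-1}(Y')$ is the required annulus. Suppose
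$e\in E$. The part of $\kappa^{-1}(Y')$ outside the lens $L_e$ is a band that covers
$Y$ once. The arc $q(e)$ crosses $Y$ exactly once, so $Y\setminus q(e)$ is a band.
Its preimage in $L_e$ joins the two sides of the lens and covers $Y$ once more. The
two bands form an annulus that covers $Y$ twice. The lens is a disk with no marked
point in its interior, so this annulus is isotopic to $Y'$ rel $\cD\cup B$.
\end{proof}

\begin{proposition}\label{lower}
The map $\Phi\star p$ has a multi-curve $\Gamma$ with
$\lambda(\Gamma)\ge\lambda(M_E)$.
\end{proposition}

\begin{proof}
Choose disjoint strips $S_e$, one over each edge, and let $\gamma_e$ be a core curve
of $S_e\cup\iota(S_e)$. Any two strips over $e$ are isotopic in $\cD$ rel $V$, so the
homotopy class of $\gamma_e$ depends only on $e$. The curve $\gamma_e$ divides the
sets $B_z$ in the same way as $e$ divides the vertices of $T$. Hence the curves
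$\gamma_e$ are non-peripheral and pairwise non-homotopic. Let $\Gamma$ be the
multi-curve that they form.

Suppose $e\to e'$. The strip $S_{e'}$ contains no critical value of $p$. So the
component $S$ of $p^{-1}(S_{e'})$ that meets $e$ maps homeomorphically onto
$S_{e'}$. Since $H\subset p^{-1}(H)$, it is a strip over $e$. By Lemma~\ref{lift}
with $\tilde p=p$ and $\tilde S=S$, the curve $\gamma_{e'}$ has a preimage of degree
$d(e)$ that is homotopic to $\gamma_e$. Thus $A_\Gamma\ge M_E$ entrywise.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{rate} and \ref{persist}}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Proposition~\ref{upper}. For (b), take the marker of
Lemma~\ref{marker} and the carpet map $f$ of Proposition~\ref{realize}. By
Proposition~\ref{lower}, the tuning $f\star p$ has a multi-curve with eigenvalue
greater than one. By Theorem~\ref{thurston} it is not equivalent to a rational map.
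\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
The first statement is Proposition~\ref{upper}. For the second, let $m$ be a power
of two. Let $p$ be the real quadratic polynomial obtained by tuning the center of
period $m$ in the period doubling cascade by the airplane. Its core entropy is
$\frac1m\log\frac{1+\sqrt5}2$; see \cite{Do}.

The Hubbard tree of $p$ is an interval, and we take the $3m$ points of the critical
cycle as the vertex set $V$. The tree contains $m$ disjoint intervals that are
permuted cyclically, each made of two edges. The one containing the critical point
is $e\cup e'$, where $p^m(e)=e\cup e'$ and $p^m(e')=e$. Let $E$ consist of $e$ and
of all the edges outside these $m$ intervals. Then $E$ meets every cycle, and the
block of $M_E^m$ indexed by $e,e'$ is
$$
\begin{pmatrix}1/2&1/2\\1&0\end{pmatrix}.
$$
So $\lambda(M_E)\ge1$. Propositions~\ref{realize} and~\ref{lower} give a carpet map
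$f$ with $n=9m+1$ for which $f\star p$ is obstructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{persist}]
Keep the marker of Lemma~\ref{marker}, and put $F=\Phi\star\tilde p$ and
$Q=K\cup B$. By Proposition~\ref{realize}, it is enough to show that $F$ is not
equivalent to a rational map rel $Q$. We use standard facts about external rays
\cite{DH1}. Rational rays land, and only finitely many of them land at one point.
A repelling periodic point of $p$ interior to an edge receives periodic rays from
both sides of that edge.

\smallskip
\emph{Strips for $p$.} Since $\lambda(M_E)>1$, there are an edge $e$ and an integer
$j$ with $M_E^j(e,e)>5$. The paths of length $j$ from $e$ to itself correspond to
subarcs $e_1,\dots,e_s$ of $e$, listed in order, that $p^j$ maps homeomorphically
onto $e$. Let $d_i$ be the product of $d$ over the first $j$ edges of the $i$-th
path. Then $\sum_i1/d_i>5$, and so
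$$
c=\sum_{i=3}^{s-2}\frac1{d_i}>1.
$$
Each $e_i$ contains infinitely many repelling periodic points. Choose such points
$x\in e_2$ and $y\in e_{s-1}$, and at each of them a pair of rays from opposite
sides of $e$. For $\tilde p$, the two pairs with the same angles land at periodic
points $\tilde x$ and $\tilde y$. The critical orbits of $\tilde p$ contain only
finitely many periodic points. So we can choose $x$ and $y$ such that $\tilde x$ and
$\tilde y$ are distinct and lie on no critical orbit.

The two ray pairs of $p$ bound a strip $S$ over $e$, which contains no critical value
of $p^j$. For $3\le i\le s-2$, let $S_i$ be the component of $p^{-j}(S)$ that meets
$e_i$. It is a strip bounded by two pairs of rational rays landing in $e_i$. Hence
the $S_i$ are disjoint strips contained in $S$. Their images $p^t(S_i)$, for
$0\le t\le j$, are strips over the successive edges of the $i$-th path.

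\smallskip
\emph{Annuli for $F$.} Let $\tilde S$ and $\tilde S_i$ be the regions bounded by the
rays of $\tilde p$ with the same angles. The map $\tilde p^{\,j}$ sends the Jordan
curve $\partial\tilde S_i$ homeomorphically onto $\partial\tilde S$, so it sends
$\tilde S_i$ homeomorphically onto $\tilde S$. The regions $\tilde S_i$ lie in
$\tilde S$. They are disjoint, because $\partial\tilde S$ contains no critical value
of $\tilde p^{\,j}$. Put
$$
Y=\tilde S\cup\iota(S),\qquad Y_i=\tilde S_i\cup\iota(S_i).
$$
The $Y_i$ are disjoint essential subannuli of $Y$.

Apply Lemma~\ref{lift} $j$ times, lifting the isotopies at each step. We obtain
annuli $Y_i'$, isotopic to $Y_i$ rel $\cD\cup B$, such that $F^j:Y_i'\to Y$ is a
covering of degree $d_i$. There is no critical value of $F^j$ on $\partial Y$, so the
$Y_i'$ are distinct components of $F^{-j}(Y)$. Outside $\D$ the two families $Y_i$
and $Y_i'$ consist of disjoint bands, and corresponding bands are isotopic with their
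ends fixed. So there is a single homeomorphism $\xi$, isotopic to the identity rel
$\cD\cup B$, with $\xi(Y_i)=Y_i'$ for all $i$.

\smallskip
\emph{Gr\"otzsch's inequality.} Suppose that $\phi\circ F=R\circ\psi$, where $R$ is
rational and $\phi,\psi$ are isotopic rel $Q$. Let $\mathfrak m$ be the supremum of
$\Mod\chi(Y)$ over all homeomorphisms $\chi$ isotopic to $\phi$ rel $Q$. Each side of
$Y$ contains at least three points of $B$, and their images do not depend on $\chi$.
Hence $0<\mathfrak m<\infty$.

The set $Q$ is forward invariant and contains the critical values of $F$. So for each
such $\chi$ there is a homeomorphism $\chi'$ in the same isotopy class with
$\chi\circ F^j=R^j\circ\chi'$. Then $R^j:\chi'(Y_i')\to\chi(Y)$ is a holomorphic
covering of degree $d_i$, and the annuli $\chi'(Y_i')$ are disjoint and essential in
$\chi'(\xi(Y))$. By Gr\"otzsch's inequality,
$$
\mathfrak m\ \ge\ \Mod\chi'(\xi(Y))\ \ge\ \sum_{i=3}^{s-2}\frac{\Mod\chi(Y)}{d_i}
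\ =\ c\,\Mod\chi(Y).
$$
Taking the supremum over $\chi$ gives $\mathfrak m\ge c\,\mathfrak m$, which is
impossible because $c>1$.
\end{proof}

\end{document}
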